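\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\begin{document}

\title{A short proof of the Huang--Yang upper bound\\ for the two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
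\maketitle

\begin{abstract}
Hainzl, Saxler and Seiringer recently proved a three-term upper bound on the ground state energy density of a dilute, repulsive spin-$\frac12$ Fermi gas in two dimensions. We give a short proof of their theorem, with the same hypotheses and the same error term. The Jastrow factor is normalized by deleting close pairs of particles at random, and the remaining correlations are described by a coupled-cluster state. All estimates hold directly in the thermodynamic limit.
\end{abstract}

\tableofcontents

\section{Introduction and main result}

Let $\Lambda=\R^2/L\Z^2$ be the torus of side length $L$, and let $V(x)=\sum_{z\in L\Z^2}V_\infty(x+z)$ for a potential $V_\infty\ge0$ on $\R^2$. We study $N=N_\up+N_\dn$ fermions of spin $\frac12$ with Hamiltonian
\begin{equation}\label{eq:H}
H_V=-\sum_{i=1}^N\Delta_{x_i}+\sum_{i<j}V(x_i-x_j).
\end{equation}
Since $H_V$ does not act on the spins, we may assign a fixed spin $\sigma_i$ to each label $i$, with $N_\sigma$ labels of spin $\sigma\in\{\up,\dn\}$. A \emph{state} is then a normalized function in $H^1(\Lambda^N)$ that is antisymmetric in the coordinates of equal spin. The ground state energy $E(N_\up,N_\dn,L)$ is the infimum of the quadratic form of $H_V$ over all states. Our object is the energy density
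\begin{equation}\label{eq:e}
e(\varrho_\up,\varrho_\dn)=\lim_{L\to\infty,\ N_\sigma/L^2\to\varrho_\sigma}L^{-2}E(N_\up,N_\dn,L);
\end{equation}
see \cite{Rob} for the existence of the limit. The scattering length is recalled in Section~\ref{sec:scat}.

\begin{assumption}\label{ass}
The function $V_\infty:\R^2\to[0,\infty]$ is radial and measurable, and has scattering length $a>0$. There are $C,R_0,\varepsilon_0>0$ such that $V_\infty(x)\le Ca^{\varepsilon_0}|x|^{-2-\varepsilon_0}$ whenever $|x|\ge R_0$.
\end{assumption}

Hard discs are included. Write $\chi$ for the indicator function of the unit disc, $\chi^c=1-\chi$, and $\gamma$ for Euler's constant. For $t>0$ put
\begin{align}
F(t)&=\gamma+\tfrac12\ln\pi-\frac{(1+t)^2}{\pi^3t}\,I(t),\label{eq:F}\\
I(t)&=\int_{\R^6}\chi\big(k\sqrt{1+t}\big)\,\chi\big(q\sqrt{1+1/t}\big)\notag\\
&\qquad\times\left(\frac{\chi^c\big((k+p)\sqrt{1+t}\big)\,\chi^c\big((q-p)\sqrt{1+1/t}\big)}{|k+p|^2-|k|^2+|q-p|^2-|q|^2}-\frac{\chi^c(p)}{2|p|^2}\right)\dd k\dd q\dd p.\label{eq:I}
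\end{align}

\begin{theorem}[Hainzl--Saxler--Seiringer \cite{HSS}]\label{thm:main}
Suppose that Assumption~\ref{ass} holds. Let $\varrho=\varrho_\up+\varrho_\dn$ and $\delta=|\ln(\varrho a^2)|^{-1}$. There is a constant $C$ such that, for all sufficiently small $\varrho a^2$,
\begin{equation}\label{eq:main}
e(\varrho_\up,\varrho_\dn)\le2\pi(\varrho_\up^2+\varrho_\dn^2)+8\pi\delta\varrho_\up\varrho_\dn+16\pi\delta^2F(\varrho_\dn/\varrho_\up)\varrho_\up\varrho_\dn+C\delta^3(\ln\delta)^2\varrho^2 .
\end{equation}
\end{theorem}

\begin{remarks}\label{rem}
\begin{enumerate}
\item The bound is uniform in the ratio $\varrho_\dn/\varrho_\up$. If one of the densities is zero, the term containing $F$ is to be read as zero.

\item Lieb, Seiringer and Solovej \cite{LSS} established the first two terms of \eqref{eq:main} as an asymptotic equality. For equal spin densities the third term appears in the physics literature in \cite{ERZ}. Its three-dimensional counterpart was predicted by Huang and Yang \cite{HY} and proved by Giacomelli, Hainzl, Nam and Seiringer \cite{GHNS1,GHNS2}. Theorem~\ref{thm:main} is the main result of \cite{HSS}, which contains the only earlier proof known to us.

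\item The decay of $V_\infty$ enters our proof only through the integral of its tail, see \eqref{eq:final}. As a consequence, \eqref{eq:main} holds if $V_\infty(x)\le C|x|^{-2}(\ln(|x|/a))^{-4}$ for large $|x|$; the corresponding exponent in \cite{HSS} is $23$. If only $\int_{|x|>c}V_\infty(x)\ln^2(|x|/c)\dd x<\infty$ for some $c>0$, which is the condition for $a$ to be finite \cite{LS}, then \eqref{eq:main} holds with error $o(\delta^2)\varrho^2$. In these two statements the limit in \eqref{eq:e} is understood as a $\limsup$.
\end{enumerate}
\end{remarks}

\subsection{Strategy of the proof}

We keep the division into two length scales used in \cite{HSS}, which goes back to work on bosons \cite{BCOPS,FGJMO}. A Jastrow factor of range $b\ll\varrho^{-1/2}$ replaces $V$ by a potential $W$ of integral $O(\delta)$ supported on a circle, and $W$ is then treated in second order perturbation theory. From \cite{HSS} we also take the regularized first order amplitude and the idea of extracting the constant in $F$ from a Bessel integral. Writing the energy denominators as time integrals is a device of \cite{GHNS1,HSS}. The two main steps are carried out differently here.

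In \cite{HSS} the loss of norm caused by the Jastrow factor is controlled by confining the particles to small boxes. In Section~\ref{sec:1} we instead complete the Jastrow factor to a partition of unity. It is indexed by the graph of those pairs that are declared too close, and the particles in such pairs are discarded. The extra factors in the partition depend only on discarded particles, so they cost no kinetic energy. No norm is lost, and the price is a fraction $O(\varrho b^2)$ of the particles. The construction resembles Mat\'ern's hard-core thinning of a point process \cite{Mat}.

For the soft potential, \cite{HSS} applies a unitary operator to the Fermi sea $\Omega$ and follows each part of the Hamiltonian through commutator expansions and Gr\"onwall estimates. In Section~\ref{sec:2} we use the non-unitary state $\ee^{-B}\Omega$, where $B$ only creates excitations. This is the coupled-cluster ansatz of Coester and K\"ummel \cite{CK}. It satisfies two exact identities. The first gives the kinetic energy. The second shows that an annihilation operator acts on the state as an explicit cubic operator. Once the norm of that operator is bounded, the two- and three-particle densities can be read off pointwise, and the normalization constant never has to be computed. An identity for the action of an annihilation operator plays a similar role for bosons in \cite{BBCOS}. The idea of bounding cubic fermionic operators by their anticommutators is taken from Christiansen, Hainzl and Nam \cite{CHN}.

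Section~\ref{sec:3} combines the two steps. Apart from the definition of the scattering length and classical facts about the Bessel function $J_0$, the proof is self-contained. In Sections~\ref{sec:1} and~\ref{sec:2} all constants denoted by $C$ or implied by $O(\cdot)$ are universal.

\section{Step 1. Jastrow factor and deletion of close pairs}\label{sec:1}

\subsection{The scattering solution}\label{sec:scat}

The numbers $a_b$ defined by
\begin{equation}\label{eq:scat}
\frac{4\pi}{\ln(b/a_b)}=\inf\left\{\int_{|x|<b}\big(2|\nabla f|^2+V_\infty f^2\big)\ :\ f\in H^1,\ f=1\text{ on }|x|=b\right\}
\end{equation}
are non-decreasing in $b$, and the scattering length is $a=\lim_{b\to\infty}a_b$ \cite{LY,LS}. Fix $b>a$ and $L>2b$. The infimum in \eqref{eq:scat} is then at most
\begin{equation}\label{eq:g}
g=\frac{4\pi}{\ln(b/a)}.
\end{equation}
It is attained, by weak lower semicontinuity. By strict convexity the minimizer $f$ is unique, hence radial, and truncation shows that $0\le f\le1$. We extend $f$ by $1$ to all of $\Lambda$. The Cauchy--Schwarz inequality gives
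\begin{equation}\label{eq:gradf}
\|\nabla f\|_1^2\le\pi b^2\|\nabla f\|_2^2\le\tfrac\pi2gb^2 .
\end{equation}

Let $W$ be the measure of total mass $g$ that is uniformly distributed on the circle $|x|=b$. We write it as if it were a function, and define $H_W$ as in \eqref{eq:H}.

\begin{lemma}\label{lem:scat}
If $\omega\in H^1(\Lambda)$ is bounded and non-negative, then
\begin{equation}\label{eq:EL}
\int_{|x|<b}\Big(\big(2|\nabla f|^2+V_\infty f^2\big)\omega+2f\nabla f\cdot\nabla\omega\Big)\le\int W\omega .
\end{equation}
\end{lemma}

\begin{proof}
Both sides depend only on the angular average of $\omega$ on the disc. We may therefore assume that $\omega$ is radial there, with boundary value $\omega_b\ge0$. Then $f(\omega-\omega_b)$ is an admissible variation in \eqref{eq:scat}. The vanishing of the first variation says that the left side of \eqref{eq:EL} equals $\omega_b$ times the minimum. This is at most $g\omega_b=\int W\omega$.
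\end{proof}

\subsection{Reduction to a soft interaction}

For a smooth state $\Phi$ let $\varrho^{(2)}_{\sigma\sigma'}$ be its two-particle density, defined by
\[
\sum_{i\ne j:\ \sigma_i=\sigma,\ \sigma_j=\sigma'}\int_{\Lambda^N}w(x_i,x_j)|\Phi|^2=\int_{\Lambda^2}w\,\varrho^{(2)}_{\sigma\sigma'}\qquad\text{for all bounded }w.
\]
The three-particle density $\varrho^{(3)}_{\sigma\sigma'\sigma''}$ is defined in the same way.

\begin{proposition}\label{prop:delete}
Let $\Phi$ be a smooth state with particle numbers $N_\up,N_\dn\ge1$. Suppose that, for some $C_0,\varrho>0$ and all spins,
\begin{equation}\label{eq:dens}
\varrho^{(2)}_{\sigma\sigma'}\le C_0\varrho N_\sigma/L^2,\qquad\varrho^{(3)}_{\sigma\sigma'\sigma''}\le C_0\varrho^3 .
\end{equation}
If $4\pi C_0\varrho b^2<\eta<1$ and $n_\sigma$ are integers with $0\le n_\sigma\le(1-\eta)N_\sigma$, then
\begin{equation}\label{eq:delete}
\Big(1-\frac{4\pi C_0\varrho b^2}{\eta}\Big)E(n_\up,n_\dn,L)\le\langle\Phi,H_W\Phi\rangle+C_0\varrho N\int_{|x|>b}V_\infty+4\pi C_0gb^2\varrho^3L^2 .
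\end{equation}
\end{proposition}

\begin{proof}
Write $f_{ij}$, $\nabla f_{ij}$, $V_{ij}$ for the values of $f$, $\nabla f$, $V$ at $x_i-x_j$, and let $\Pi_i=\prod_{j\ne i}f_{ij}$. For each graph $G$ on $\{1,\dots,N\}$, regarded as a set of pairs, put
\[
\Phi_G=\Phi\prod_{\{i,j\}\in G}\big(1-f_{ij}^2\big)^{1/2}\prod_{\{i,j\}\notin G}f_{ij}.
\]
Then $\sum_G|\Phi_G|^2=|\Phi|^2$, so the numbers $\|\Phi_G\|^2$ form a probability distribution on graphs. If the vertex $i$ is isolated in $G$, then $\Phi_G=w_G\Pi_i\Phi$ with $w_G$ independent of $x_i$. The sum of $w_G^2$ over all such $G$ is $1$. Therefore
\begin{equation}\label{eq:sumG}
\sum_{G:\ i\text{ isolated}}|\Phi_G|^2=\Pi_i^2|\Phi|^2,\qquad\sum_{G:\ i\text{ isolated}}|\nabla_i\Phi_G|^2=|\nabla_i(\Pi_i\Phi)|^2 .
\end{equation}

Call $G$ \emph{good} if it has at least $n_\sigma$ isolated vertices of spin $\sigma$, for both $\sigma$. By \eqref{eq:sumG} and \eqref{eq:dens}, the expected number of non-isolated vertices of spin $\sigma$ is
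\[
\sum_{i:\ \sigma_i=\sigma}\int(1-\Pi_i^2)|\Phi|^2\le\sum_{\sigma'}\iint_{|x-y|<b}\varrho^{(2)}_{\sigma\sigma'}(x,y)\dd x\dd y\le2\pi C_0\varrho b^2N_\sigma .
\]
Markov's inequality shows that $G$ is good with probability at least $1-4\pi C_0\varrho b^2/\eta$.

For a good $G$, choose $n_\sigma$ isolated vertices of each spin and freeze all other coordinates. As a function of the chosen coordinates, $\Phi_G$ is in $H^1$ and has the antisymmetry required of a state. Apply the definition of $E$, integrate over the frozen coordinates, and add non-negative terms. This gives
\[
E(n_\up,n_\dn,L)\,\|\Phi_G\|^2\le\sum_{i\text{ isolated in }G}\int\Big(|\nabla_i\Phi_G|^2+\frac12\sum_{j\ne i}V_{ij}|\Phi_G|^2\Big).
\]
Summing over the good graphs and using \eqref{eq:sumG}, we see that the left side of \eqref{eq:delete} is at most
\begin{equation}\label{eq:local}
\sum_i\int\Big(|\nabla_i(\Pi_i\Phi)|^2+\frac12\sum_{j\ne i}V_{ij}\Pi_i^2|\Phi|^2\Big).
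\end{equation}

To estimate \eqref{eq:local}, set
\[
\omega_{ij}=|\Phi|^2\prod_{l\ne i,j}f_{il}^2,\qquad R_i=\sum_{j\ne i}\ \sum_{k\ne i,j}f_{ij}f_{ik}\,\nabla f_{ij}\cdot\nabla f_{ik}\prod_{l\ne i,j,k}f_{il}^2 .
\]
The product rule gives
\begin{align*}
|\nabla_i\Pi_i|^2|\Phi|^2&=\sum_{j\ne i}|\nabla f_{ij}|^2\omega_{ij}+R_i|\Phi|^2,\\
\Pi_i\nabla_i\Pi_i\cdot\nabla_i|\Phi|^2&=\sum_{j\ne i}f_{ij}\nabla f_{ij}\cdot\nabla_i\omega_{ij}-2R_i|\Phi|^2 .
\end{align*}
Hence \eqref{eq:local} equals
\[
\sum_i\int\big(\Pi_i^2|\nabla_i\Phi|^2-R_i|\Phi|^2\big)+\frac12\sum_{i\ne j}\int\Big(\big(2|\nabla f_{ij}|^2+V_{ij}f_{ij}^2\big)\omega_{ij}+2f_{ij}\nabla f_{ij}\cdot\nabla_i\omega_{ij}\Big).
\]
In the second sum, split $V$ into the periodizations of the parts of $V_\infty$ inside and outside the disc of radius $b$. For the inner part and the gradient terms, apply Lemma~\ref{lem:scat} in the variable $x_i$. Since $\omega_{ij}\le|\Phi|^2$ and $\Pi_i\le1$, these terms and the kinetic energy add up to at most $\langle\Phi,H_W\Phi\rangle$. By \eqref{eq:dens}, the outer part contributes at most $C_0\varrho N\int_{|x|>b}V_\infty$. Finally $\sum_i\int|R_i||\Phi|^2\le8C_0\varrho^3L^2\|\nabla f\|_1^2$, and \eqref{eq:gradf} completes the proof.
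\end{proof}

\section{Step 2. Upper bound for the soft interaction}\label{sec:2}

In this section $\delta$ and $g$ are free parameters, and $W$ is the measure of mass $g$ on the circle of radius $b$.

\begin{theorem}\label{thm:soft}
Let $\delta>0$ be sufficiently small, $\varrho=\varrho_\up+\varrho_\dn$, $b=\delta^3\varrho^{-1/2}$ and $0<g\le9\pi\delta$. For all large $L$ there is a smooth state $\Phi$ with particle numbers $N_\sigma\ge1$, $N_\sigma/L^2\to\varrho_\sigma$, which satisfies \eqref{eq:dens} with a universal constant $C_0$, and for which
\begin{align}
\limsup_{L\to\infty}\frac{\langle\Phi,H_W\Phi\rangle}{L^2}&\le2\pi(\varrho_\up^2+\varrho_\dn^2)+\Big(g+\frac{g^2}{4\pi}\big(F(\varrho_\dn/\varrho_\up)+3\ln\delta\big)\Big)\varrho_\up\varrho_\dn\notag\\
&\qquad+C\delta^3(\ln\delta)^2\varrho^2 .\label{eq:soft}
\end{align}
\end{theorem}

\subsection{Notation}

The statement is scale invariant, so we choose the unit of length such that $4\pi\varrho=1$. The Fermi momenta $k_\sigma=\sqrt{4\pi\varrho_\sigma}$ are then at most $1$, and $b=\sqrt{4\pi}\,\delta^3$. Put
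\[
\theta=\delta|\ln\delta|,\qquad M=\delta^{-4},\qquad\lambda_\sigma(k)=\big||k|^2-k_\sigma^2\big|+\delta .
\]
We work in the fermionic Fock space over the plane waves with momenta $k\in\frac{2\pi}L\Z^2$, $|k|\le M$, with annihilation operators $\hat a_{k,\sigma}$. This space is finite-dimensional and consists of smooth functions. Let $\Omega$ be the Fermi sea, in which exactly the modes with $|k|\le k_\sigma$ are occupied. Denote its particle numbers by $N_\sigma$ and its kinetic energy by $E_0$. As $L\to\infty$,
\begin{equation}\label{eq:free}
\nu_\sigma:=N_\sigma/L^2\to\varrho_\sigma,\qquad E_0/L^2\to2\pi(\varrho_\up^2+\varrho_\dn^2).
\end{equation}
From now on $L$ is large; in particular $\nu_\sigma\le1$.

For $t\ge0$ define
\[
c_{t,\sigma}(x)=\frac1L\sum_{k_\sigma<|k|\le M}\ee^{-t\lambda_\sigma(k)+\ii k\cdot x}\,\hat a_{k,\sigma},\qquad d_{t,\sigma}(x)=\frac1L\sum_{|k|\le k_\sigma}\ee^{-t\lambda_\sigma(k)+\ii k\cdot x}\,\hat a_{k,\sigma}.
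\]
We omit the index $t$ when $t=0$. On our space the field operator is $\psi_\sigma(x)=c_\sigma(x)+d_\sigma(x)$, and $c_\sigma(x)\Omega=d_\sigma^*(x)\Omega=0$. The functions
\[
u_{t,\sigma}(x-y)=\{c_{t,\sigma}(x),c_\sigma^*(y)\},\qquad v_{t,\sigma}(x-y)=\{d_{t,\sigma}(x),d_\sigma^*(y)\}
\]
are real and even. Their Fourier coefficients (with the convention $\hat h(k)=\int_\Lambda h(x)\ee^{-\ii k\cdot x}\dd x$) lie in $[0,1]$. With $m(t)=L^{-2}\sum_\sigma\sum_{|k|\le M}\ee^{-2t\lambda_\sigma(k)}$ we have
\begin{equation}\label{eq:norms}
\|u_{t,\sigma}\|_2^2=u_{2t,\sigma}(0)\le m(t),\qquad\|d_{t,\sigma}(x)\|^2=v_{2t,\sigma}(0)\le\min\{m(t),\nu_\sigma\}.
\end{equation}
Moreover, for large $L$,
\begin{equation}\label{eq:m}
g\int_0^\infty m(t)\dd t=\frac g{2L^2}\sum_\sigma\sum_{|k|\le M}\frac1{\lambda_\sigma(k)}\le C\theta,
\end{equation}
because the sum is a Riemann sum and $\int_{|k|\le M}\lambda_\sigma(k)^{-1}\dd k\le2\pi\ln(1+M^2/\delta)$.

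\subsection{Trial state}

Let
\begin{align*}
K&=\sum_\sigma\Big(\sum_{k_\sigma<|k|\le M}\lambda_\sigma(k)\,\hat a^*_{k,\sigma}\hat a_{k,\sigma}+\sum_{|k|\le k_\sigma}\lambda_\sigma(k)\,\hat a_{k,\sigma}\hat a^*_{k,\sigma}\Big),\\
Q_t&=\iint W(x-y)\,c^*_{t,\up}(x)c^*_{t,\dn}(y)d_{t,\dn}(y)d_{t,\up}(x)\dd x\dd y,\qquad Q=Q_0 .
\end{align*}
Then $K\Omega=0$ and $Q_t=\ee^{-tK}Q\ee^{tK}$. The trial state is
\begin{equation}\label{eq:trial}
\Phi=\frac{\ee^{-B}\Omega}{\|\ee^{-B}\Omega\|},\qquad B=\int_0^\infty Q_t\dd t .
\end{equation}
It is translation invariant and has $N_\sigma$ particles of spin $\sigma$. The number of particles outside the Fermi discs is even in each of its components.

All operators $c^*$ and $d$ anticommute with each other, so $B$ commutes with every polynomial in them. Both $[K,B]=-\int_0^\infty\partial_tQ_t\dd t=Q$ and $D_\sigma(x):=[B,c_\sigma(x)]$ are such polynomials. Commuting $K$ and $c_\sigma(x)$ through $\ee^{-B}$ therefore gives the exact identities
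\begin{equation}\label{eq:key}
K\Phi=-Q\Phi,\qquad c_\sigma(x)\Phi=D_\sigma(x)\Phi .
\end{equation}
We also need $P_{\sigma\sigma'}(x,y):=\{D_\sigma(x),c_{\sigma'}(y)\}$. Explicitly,
\begin{align}
D_\up(x)&=-\int_0^\infty\!\dd t\iint W(x'-y')\,u_{t,\up}(x-x')\,c^*_{t,\dn}(y')d_{t,\dn}(y')d_{t,\up}(x')\dd x'\dd y',\label{eq:D}\\
P_{\up\dn}(x,y)&=-\int_0^\infty\!\dd t\iint W(x'-y')\,u_{t,\up}(x-x')u_{t,\dn}(y-y')\,d_{t,\dn}(y')d_{t,\up}(x')\dd x'\dd y'.\label{eq:P}
\end{align}
The same formulas hold with the spins exchanged, and $P_{\sigma\sigma}=0$.

\subsection{Operator bounds}

The sharp Fermi surface prevents a bound on $\|u_{t,\sigma}\|_1$ that is uniform in $L$. The next lemma shows that the $L^2$ norm suffices to estimate \eqref{eq:D}.

\begin{lemma}\label{lem:cubic}
Let $\alpha_1(z),\alpha_2(z),\alpha_3(z)$ be operators depending continuously on $z\in\Lambda$. Assume that $\alpha_i(z)$ anticommutes with $\alpha_j(z')$ and $\alpha_j(z')^*$ for $i\ne j$, and that $\{\alpha_j(z),\alpha_j(z')^*\}=\kappa_j(z-z')$ for scalar functions $\kappa_j$ with $0\le\hat\kappa_j\le1$. Then for $h\in L^2(\Lambda)$,
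\[
\Big\|\int h(z)\,\alpha_1(z)\alpha_2(z)\alpha_3(z)\dd z\Big\|^2\le\|h\|_2^2\sum_{i<j}\kappa_i(0)\kappa_j(0).
\]
\end{lemma}

\begin{proof}
Call the integral $T$. Put $n_j=\alpha_j(z)\alpha_j(z')^*$ and $\bar n_j=\alpha_j(z')^*\alpha_j(z)=\kappa_j-n_j$, where $\kappa_j=\kappa_j(z-z')$. Operators $n_j$ with different indices commute. The operator $TT^*+T^*T$ is the integral of $h(z)\overline{h(z')}$ times
\begin{equation}\label{eq:anti}
n_1n_2n_3+\bar n_1\bar n_2\bar n_3=\kappa_1\bar n_2\bar n_3+\kappa_2n_1n_3+\kappa_3n_1n_2-\kappa_2\kappa_3n_1 .
\end{equation}
Take the expectation in a unit vector $\phi$. Up to its sign, each of the four terms on the right gives an expression
\[
\iint\kappa(\pm(z-z'))\,\langle Y(z),Y(z')\rangle\dd z\dd z',
\]
where $\kappa$ is $\kappa_1$, $\kappa_2$, $\kappa_3$, $\kappa_2\kappa_3$ and $Y$ is
\[
h\,\alpha_2\alpha_3\phi,\qquad\bar h\,(\alpha_1\alpha_3)^*\phi,\qquad\bar h\,(\alpha_1\alpha_2)^*\phi,\qquad\bar h\,\alpha_1^*\phi,
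\]
respectively. By Plancherel's theorem, such an expression is non-negative if $\hat\kappa\ge0$, and is at most $\int\|Y(z)\|^2\dd z$ if $\hat\kappa\le1$. Since $\kappa_2\kappa_3$ has non-negative Fourier coefficients, the last term in \eqref{eq:anti} can be dropped. The other three give the claim, because $\|\alpha_j(z)\|^2\le\kappa_j(0)$.
\end{proof}

\begin{lemma}\label{lem:ops}
For all positions and spins,
\[
\|D_\sigma(x)\|\le C\theta,\qquad\|P_{\sigma\sigma'}(x,y)\|\le C\theta\sqrt{\nu_\up\nu_\dn},\qquad\|c_\sigma(x)\Phi\|=\|d^*_\sigma(x)\Phi\|\le C\theta .
\]
\end{lemma}

\begin{proof}
In \eqref{eq:D} fix $t$ and $r=x'-y'$. Apply Lemma~\ref{lem:cubic} with $h(z)=u_{t,\up}(x-z)$ and the operators $c^*_{t,\dn}(z-r)$, $d_{t,\dn}(z-r)$, $d_{t,\up}(z)$. The functions $\kappa_j$ are $u_{2t,\dn}$, $v_{2t,\dn}$, $v_{2t,\up}$. By \eqref{eq:norms}, $\|h\|_2^2$ and each product $\kappa_i(0)\kappa_j(0)$ with $i<j$ are at most $m(t)$. Integration over $r$ and $t$ gives $\|D_\up(x)\|\le\sqrt3\,g\int_0^\infty m\le C\theta$, and $D_\dn$ is treated in the same way.

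By the Cauchy--Schwarz inequality at fixed $t$ and $r$, the scalar weight in \eqref{eq:P} satisfies
\begin{equation}\label{eq:mass}
\int_0^\infty\!\dd t\iint W(x'-y')\,|u_{t,\up}(x-x')u_{t,\dn}(y-y')|\dd x'\dd y'\le g\int_0^\infty m\le C\theta .
\end{equation}
Together with \eqref{eq:norms} this bounds $P$.

Translation invariance and the value of the particle number imply
\begin{equation}\label{eq:one}
\|\psi_\sigma(x)\Phi\|^2=\|c_\sigma(x)\Phi\|^2+\|d_\sigma(x)\Phi\|^2=\nu_\sigma .
\end{equation}
Since $\{d_\sigma(x),d_\sigma^*(x)\}=\nu_\sigma$, it follows that $\|d^*_\sigma(x)\Phi\|=\|c_\sigma(x)\Phi\|$. By \eqref{eq:key} this equals $\|D_\sigma(x)\Phi\|\le C\theta$.
\end{proof}

\subsection{Densities of the trial state}

Recall that $\varrho^{(2)}_{\sigma\sigma'}(x,y)=\|\psi_{\sigma'}(y)\psi_\sigma(x)\Phi\|^2$, and similarly for $\varrho^{(3)}$. Let
\[
\Gamma(x,y)=\big\langle d_\dn(y)d_\up(x)\Phi,\ c_\dn(y)c_\up(x)\Phi\big\rangle .
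\]

\begin{proposition}\label{prop:dens}
The state $\Phi$ satisfies \eqref{eq:dens} with a universal $C_0$. Moreover, for all $x,y$,
\begin{align}
\varrho^{(2)}_{\sigma\sigma}(x,y)&\le C\big(|x-y|^2+\theta^2\big),\label{eq:same}\\
\varrho^{(2)}_{\up\dn}(x,y)&\le\nu_\up\nu_\dn+2\operatorname{Re}\Gamma(x,y)+C\theta^2,\label{eq:opp}\\
\Gamma(x,y)&=\big\langle d_\dn(y)d_\up(x)\Omega,\ P_{\up\dn}(x,y)\Omega\big\rangle+O(\theta^2).\label{eq:Gamma}
\end{align}
\end{proposition}

\begin{proof}
We let an index $j$ stand for a position $x_j$ and a spin $\sigma_j$, and put $A_j=d_j+D_j$. Then $\|A_j\|\le C$, and $\psi_j\Phi=A_j\Phi$ by \eqref{eq:key}. Also $\{A_i,\psi_j\}=P_{ij}$, and $P_{ij}$ commutes with every $\psi_l$. Hence
\begin{align}
\psi_2\psi_1\Phi&=P_{12}\Phi-A_1\psi_2\Phi,\label{eq:two}\\
\psi_3\psi_2\psi_1\Phi&=P_{12}\psi_3\Phi-P_{13}\psi_2\Phi+A_1\psi_3\psi_2\Phi .\notag
\end{align}
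By \eqref{eq:one} and Lemma~\ref{lem:ops}, the first vector has norm at most $C\sqrt{\nu_{\sigma_2}}$. The second therefore has norm at most $C$. Since the densities are symmetric in their indices, this is \eqref{eq:dens}.

For equal spins $P_{12}=0$, and \eqref{eq:two} gives
\[
\|\psi_2\psi_1\Phi\|\le\|A_1A_2\|\le\|d_1d_2\|+C\theta .
\]
Now \eqref{eq:same} follows from $d_1d_2=(d_1-d_2)d_2$ and $\|d_1-d_2\|\le|x_1-x_2|$.

For opposite spins write $\psi_\dn(y)\psi_\up(x)\Phi=\phi_0+\phi_1+\phi_2$, where
\begin{align*}
\phi_0&=d_\dn(y)d_\up(x)\Phi,\\
\phi_1&=d_\dn(y)c_\up(x)\Phi-d_\up(x)c_\dn(y)\Phi,\\
\phi_2&=c_\dn(y)c_\up(x)\Phi=P_{\up\dn}(x,y)\Phi-D_\up(x)D_\dn(y)\Phi .
\end{align*}
We have $\|\phi_0\|^2\le\nu_\up\nu_\dn$ by \eqref{eq:norms}, and $\|\phi_1\|+\|\phi_2\|\le C\theta$ by Lemma~\ref{lem:ops}. The number of particles outside the Fermi discs is even in $\phi_0$ and odd in $\phi_1$, so $\langle\phi_0,\phi_1\rangle=0$. As $\Gamma=\langle\phi_0,\phi_2\rangle$, this proves \eqref{eq:opp}.

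The formula for $\phi_2$ also shows that $\Gamma(x,y)=\langle\phi_0,P_{\up\dn}(x,y)\Phi\rangle+O(\theta^2)$. We insert \eqref{eq:P} into this expression. By Lemma~\ref{lem:ops},
\[
d_\sigma^*(x)d_{t,\sigma}(x')\Phi=v_{t,\sigma}(x-x')\Phi-d_{t,\sigma}(x')d_\sigma^*(x)\Phi=v_{t,\sigma}(x-x')\Phi+O(\theta)
\]
in norm. Using this once for each spin, we find
\begin{align*}
\big\langle\phi_0,\ d_{t,\dn}(y')d_{t,\up}(x')\Phi\big\rangle&=\big\langle\Phi,\ d^*_\up(x)d_{t,\up}(x')\,d^*_\dn(y)d_{t,\dn}(y')\Phi\big\rangle\\
&=v_{t,\up}(x-x')\,v_{t,\dn}(y-y')+O(\theta).
\end{align*}
With $\Omega$ in place of $\Phi$ the same identity holds without error. Thus \eqref{eq:Gamma} follows from \eqref{eq:mass}.
\end{proof}

\subsection{Energy of the trial state}

On vectors with $N_\sigma$ particles of spin $\sigma$, the kinetic energy equals $E_0+K$ with $\lambda_\sigma$ replaced by $\lambda_\sigma-\delta$. By \eqref{eq:key}, the kinetic energy of $\Phi$ is therefore at most
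\[
E_0+\langle\Phi,K\Phi\rangle=E_0-\langle Q\rangle,\qquad\langle Q\rangle:=\langle\Phi,Q\Phi\rangle .
\]
In particular $\langle Q\rangle$ is real, and so $\langle Q\rangle=\iint W(x-y)\Gamma(x,y)\dd x\dd y$. By \eqref{eq:same}, \eqref{eq:opp} and $b\le\theta$, the interaction energy satisfies
\[
\iint W(x-y)\Big(\varrho^{(2)}_{\up\dn}+\tfrac12\varrho^{(2)}_{\up\up}+\tfrac12\varrho^{(2)}_{\dn\dn}\Big)(x,y)\dd x\dd y\le g\nu_\up\nu_\dn L^2+2\langle Q\rangle+Cg\theta^2L^2 .
\]
Since $P_{\up\dn}(x,y)\Omega=-c_\dn(y)c_\up(x)B\Omega$, integrating \eqref{eq:Gamma} against $W(x-y)$ gives $\langle Q\rangle=-\langle Q\Omega,B\Omega\rangle+O(g\theta^2L^2)$. Altogether,
\begin{equation}\label{eq:energy}
\langle\Phi,H_W\Phi\rangle\le E_0+g\nu_\up\nu_\dn L^2-\langle Q\Omega,B\Omega\rangle+Cg\theta^2L^2 .
\end{equation}

It remains to evaluate $\langle Q\Omega,B\Omega\rangle$. We have $\hat W(p)=gJ_0(b|p|)$, and
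\[
Q\Omega=\frac1{L^2}\sum_{k,q,p}\hat W(p)\,\hat a^*_{k+p,\up}\hat a^*_{q-p,\dn}\hat a_{q,\dn}\hat a_{k,\up}\Omega,
\]
where $|k|\le k_\up<|k+p|\le M$ and $|q|\le k_\dn<|q-p|\le M$. The vectors in this sum are orthonormal eigenvectors of $K$ with eigenvalues $\cE+4\delta$, where
\[
\cE=|k+p|^2-|k|^2+|q-p|^2-|q|^2 .
\]
Since $B\Omega=\int_0^\infty\ee^{-tK}Q\Omega\dd t$, we obtain $\langle Q\Omega,B\Omega\rangle=L^{-4}\sum\hat W(p)^2/(\cE+4\delta)$. The terms are non-negative, so for a lower bound we may keep only those with $|p|\le M-1$, for which the constraints involving $M$ hold automatically. Let $\xi$ be the indicator function of $\{|k+p|>k_\up,\ |q-p|>k_\dn\}$, and let $j(p)=J_0(b|p|)^2\chi(p/(M-1))$. Convergence of Riemann sums gives
\begin{equation}\label{eq:S}
\liminf_{L\to\infty}\frac{\langle Q\Omega,B\Omega\rangle}{L^2}\ge\frac{g^2S}{(2\pi)^6},\qquad S=\int\frac{j(p)\,\xi}{\cE+4\delta}.
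\end{equation}
Here and in the next subsection, $\int$ without a differential denotes integration over $|k|\le k_\up$, $|q|\le k_\dn$ and $p\in\R^2$.

\subsection{Conclusion of Theorem~\ref{thm:soft}}

For $s\ge0$ let $U_s=\xi/(\cE+s)-\chi^c(p)/(2|p|^2)$. With $t=\varrho_\dn/\varrho_\up$ we have $k_\up^{-2}=1+t$ and $k_\dn^{-2}=1+1/t$, so the integral in \eqref{eq:I} is $I=\int U_0$.

\begin{lemma}\label{lem:int}
The integral $I$ converges absolutely. Uniformly in $\varrho_\dn/\varrho_\up$, we have $|I|\le C$ and
\begin{equation}\label{eq:int}
S=I+\pi^3k_\up^2k_\dn^2\big(\ln(2/b)-\gamma\big)+O(\delta).
\end{equation}
\end{lemma}

\begin{proof}
For $|p|\ge4$ we have $\xi=1$ and $|\cE-2|p|^2|\le4|p|$. Hence $\cE\ge|p|^2$ and $|U_0|\le2|p|^{-3}$ in this region. Wherever $\xi=1$, the arithmetic-geometric mean inequality gives
\[
\cE^3\ge\big(k_\up^2-|k|^2\big)\big(k_\dn^2-|q|^2\big)\big(|k+p|^2-k_\up^2\big).
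\]
For $|p|\le4$ we use $k$, $q$, $k+p$ as independent variables, together with the bound $\int_{|k|\le5}\big||k|^2-k_\sigma^2\big|^{-2/3}\dd k\le C$. This shows that the integral of $\xi\cE^{-2}$ over $|p|\le4$ is at most $C$, and the same then holds for $\xi\cE^{-1}$. Combining the two regions,
\begin{equation}\label{eq:conv}
\int\xi\,\cE^{-2}\le C,\qquad\int\big(1+|p|^{1/2}\big)|U_0|\le C .
\end{equation}
In particular $|I|\le C$.

Next, $|U_{4\delta}-U_0|\le4\delta\,\xi\,\cE^{-2}$. Also $0\le1-j(p)\le C(b|p|)^{1/2}$, because $|J_0|\le1$, $J_0(r)=1+O(r^2)$ and $M-1\ge1/b$. By \eqref{eq:conv} we get $\int jU_{4\delta}=I+O(\delta)$, that is,
\[
S=I+\pi^3k_\up^2k_\dn^2\int_b^{b(M-1)}J_0(r)^2\,\frac{\dd r}r+O(\delta).
\]
Since $J_0(r)^2\le C/r$, moving the upper limit to infinity costs $O(1/(bM))=O(\delta)$.

Finally, the Weber--Schafheitlin formula \cite[(10.22.57)]{DLMF} states that, for $0<s<1$,
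\[
\int_0^\infty J_0(r)^2r^{s-1}\dd r=\frac{2^{s-1}\,\Gamma(s/2)\,\Gamma(1-s)}{\Gamma(1-s/2)^3},
\]
with $\Gamma$ here denoting Euler's Gamma function. As $s\to0$ the right side is $s^{-1}+\ln2-\gamma+O(s)$. Subtract $\int_0^bJ_0(r)^2r^{s-1}\dd r=b^s/s+O(b^2)$ and let $s\to0$. The result is $\int_b^\infty J_0(r)^2r^{-1}\dd r=\ln(2/b)-\gamma+O(b^2)$, which proves \eqref{eq:int}.
\end{proof}

In our units, $k_\up^2k_\dn^2=t/(1+t)^2=16\pi^2\varrho_\up\varrho_\dn$ and $\ln(2/b)=-\frac12\ln\pi-3\ln\delta$. By \eqref{eq:F} and \eqref{eq:int},
\[
\frac{g^2S}{(2\pi)^6}=-\frac{g^2}{4\pi}\big(F(\varrho_\dn/\varrho_\up)+3\ln\delta\big)\varrho_\up\varrho_\dn+O(\delta^3).
\]
Inserting this and \eqref{eq:free} into \eqref{eq:S} and \eqref{eq:energy} yields \eqref{eq:soft}, since $g\theta^2\le C\delta^3(\ln\delta)^2$. The density bounds are part of Proposition~\ref{prop:dens}, so Theorem~\ref{thm:soft} is proved.\qed

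\section{Step 3. Conclusion of Theorem~\ref{thm:main}}\label{sec:3}

We return to the original units and to $\delta=|\ln(\varrho a^2)|^{-1}$. To make up for the deleted particles, we start from the slightly larger densities $\varrho_\sigma'=(1+2\delta^3)\varrho_\sigma$, which have the same ratio. Put $\varrho'=\varrho'_\up+\varrho'_\dn$ and $b=\delta^3(\varrho')^{-1/2}$. Then
\[
\ln(b/a)=\frac1{2\delta}+3\ln\delta+O(\delta^3).
\]
For small $\delta$ we thus have $b>a$, and the constant $g$ of \eqref{eq:g} satisfies $g\le9\pi\delta$ and
\begin{equation}\label{eq:gexp}
g=8\pi\delta-48\pi\delta^2\ln\delta+O\big(\delta^3(\ln\delta)^2\big),\qquad\frac{g^2}{4\pi}=16\pi\delta^2+O\big(\delta^3|\ln\delta|\big).
\end{equation}

Let $\Phi$ be the state that Theorem~\ref{thm:soft} provides for the densities $\varrho'_\sigma$. Choose integers $n_\sigma$ with $n_\sigma/L^2\to\varrho_\sigma$, taking $n_\sigma=0$ if $\varrho_\sigma=0$. For large $L$ we have $n_\sigma\le(1-\delta^3)N_\sigma$. Since $\varrho'b^2=\delta^6$, Proposition~\ref{prop:delete} with $\eta=\delta^3$ gives
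\[
(1-4\pi C_0\delta^3)\,e(\varrho_\up,\varrho_\dn)\le\limsup_{L\to\infty}\frac{\langle\Phi,H_W\Phi\rangle}{L^2}+C\varrho^2\Big(\delta^7+\int_{|x|>b}V_\infty\Big).
\]
We insert \eqref{eq:soft} and \eqref{eq:gexp}; the terms of order $\delta^2\ln\delta$ cancel. The bound $|I|\le C$ implies $|F(\varrho_\dn/\varrho_\up)|\varrho_\up\varrho_\dn\le C\varrho^2$. Hence replacing $\varrho'_\sigma$ by $\varrho_\sigma$ and dividing by $1-4\pi C_0\delta^3$ changes the explicit terms by at most $C\delta^3\varrho^2$. We arrive at
\begin{align}
e(\varrho_\up,\varrho_\dn)&\le2\pi(\varrho_\up^2+\varrho_\dn^2)+8\pi\delta\varrho_\up\varrho_\dn+16\pi\delta^2F(\varrho_\dn/\varrho_\up)\varrho_\up\varrho_\dn\notag\\
&\qquad+C\varrho^2\Big(\delta^3(\ln\delta)^2+\int_{|x|>b}V_\infty\Big)\label{eq:final}
\end{align}
with a universal constant $C$.

For small $\varrho a^2$ we have $b\ge R_0$ and $\ln(b/a)\ge1/(3\delta)$. Assumption~\ref{ass} then bounds the last integral by $C(a/b)^{\varepsilon_0}\le C\ee^{-\varepsilon_0/(3\delta)}\le C\delta^3$, where $C$ now depends on the constants in that assumption. This proves Theorem~\ref{thm:main}. Under the two weaker conditions in Remark~\ref{rem}\,iii), the same lower bound on $\ln(b/a)$ shows that the integral is $O(\delta^3)$ and $o(\delta^2)$, respectively.\qed

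\end{document}
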